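\documentclass[11pt,leqno,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\Prb}{\mathbf{P}}
\DeclareMathOperator{\Mean}{\mathbf{E}}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dW}{\mathrm{d}_{2}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\bu}{\boldsymbol{u}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{On the passage from $N$-player games to mean field games: a short proof}
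\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Fischer states that limit points of local approximate Nash equilibria of $N$-player stochastic differential games solve the mean field game whenever their flow of measures is deterministic. We give a short, self-contained proof under the original assumptions on the coefficients, which allow degenerate noise, unbounded actions and quadratic costs. The tools are Picard iteration, Riemann sums and sampling from conditional distributions. Dynamic programming is not needed, and no martingale problem is passed to the limit. Two hypotheses of the original statement, exchangeability of the initial states and a symmetry condition on the costs, turn out to be superfluous.
\end{abstract}

{\small \textbf{AMS subject classifications:} 60B10, 60K35, 91A06, 93E20}

\medskip {\small \textbf{Key words and phrases:} Nash equilibrium; mean field game; relaxed control; weak convergence; randomization}

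\section{Introduction} \label{SectIntro}

Mean field games were proposed by \citet{lasrylions07} and by \citet{huangetal06} as a description of games with many similar players who interact through the empirical measure of their states. One way to justify the description is to start from a solution of the mean field game and to build approximate equilibria of the $N$-player games from it, as in \citet{huangetal06} or \citet{carmonadelarue13}.

The other way is to start from equilibria of the $N$-player games and to identify their limits. For It{\^o} dynamics over a finite horizon and open-loop strategies, this was done by \citet{fischer17} for limits with a deterministic flow of measures, and by \citet{lacker16} for general limits. \citet{lacker20} treats closed-loop equilibria and \citet{djete20} interaction through the controls, both with non-degenerate noise. \citet{fischersilva19} give a simple proof for a class of first order games and symmetric equilibria in distributed strategies.

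Here, we give a short proof of the main result of \citet{fischer17}, Theorem~5.1 there. (Numbers refer to the arXiv version dated September 2015.) That result concerns the normalized occupation measures $Q^{N}$, that is, the empirical measures of the players' states, controls and noises, under strategies that no player can improve much by using only his or her own information. Suppose that a subsequence of $(Q^{N})$ converges to $Q$, and that $Q$ induces a deterministic flow of measures $\fm$. Let $V(\fm)$ be the minimal cost of a single player facing $\fm$. As in the original proof, three things have to be shown:
\begin{enumerate}
\item Almost surely, $Q$ is the law of a controlled solution of the limit equation; see Lemma~\ref{LemmaLimit}.
\item The expected cost of $Q$ is at most the lower limit of the players' average costs.
\item The upper limit of those average costs is at most $V(\fm)$; see the proof of Theorem~\ref{ThMain}.
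\end{enumerate}
The second point is Fatou's lemma. The work lies in the other two.

For the first point, \citet{fischer17} passes to the limit in a local martingale problem, using randomized stopping times. We separate the noise from the equation. The Wiener property is tested with bounded continuous functions, which are orthogonal across players. Once it is known, the equation says that the error of a Riemann sum tends to zero. That error is non-negative, so it can be checked under the mean of $Q$. No localization is required.

For the third point, a player must be able to get close to $V(\fm)$ with local information and ordinary controls. Lemma~4.3 of \citet{fischer17} achieves this through regularity of value functions, truncation and discretization of the actions, the chattering lemma, and discrete-time dynamic programming. We solve no control problem. We take any nearly optimal relaxed control and replay, on each interval of a time grid, the actions it used on the previous interval. The result depends on finitely many random measures, which the player can draw one after the other from their conditional laws; see Lemma~\ref{LemmaNarrow}. The deviating player is chosen at random. This makes both symmetry hypotheses of the original theorem unnecessary, along with the appeal to the Tanaka--Sznitman theorem.

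These devices have precedents, and our contribution is to combine them so that nothing else is needed. Averaging over the deviating player is taken from \citet{lacker16}. The orthogonality argument is a form of the variance estimate familiar from McKean--Vlasov limits \citep{oelschlaeger84}, and Riemann sums are a classical means of identifying limits of controlled processes \citep[Chapter~10]{kushnerdupuis01}. Approximation of relaxed controls is standard \citep{elkarouietal87}; a delayed replay through quantile functions appears in Section~4.1 of \citet{relaxedsmp}. Successive sampling is used to compare weak and strong controls \citep[Section~4.4 in each of][]{elkarouitan13, litantang23}. It also occurs in the proof of Proposition~3.1 of \citet{fischer17}, an existence result, while the coupling of initial states is Lemma~5.2 there.

The closest alternative to the original proof is that of \citet{lacker16}, which covers common noise and random flows and draws on the theory of weak solutions in \citet{carmonaetal16}. It does not contain the theorem proved here. It assumes independent and identically distributed initial states, equilibrium against deviations with full information, and costs that grow strictly faster in the action than in the state.

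Section~\ref{SectPrelim} fixes the assumptions and records the standard estimates for one controlled equation. The $N$-player games are the subject of Section~\ref{SectGames}. In Section~\ref{SectMFG}, we define the mean field game and construct the deviations. The theorem is stated and proved in Section~\ref{SectConv}. The Appendix checks that our notion of solution is that of \citet{fischer17}.

\section{Preliminaries and assumptions} \label{SectPrelim}

Fix $T>0$, a closed set $\Gamma\subset\R^{d_{2}}$ of actions, and a point $\gamma_{0}\in\Gamma$. Set $\mathcal{X}\doteq\mathbf{C}([0,T],\R^{d})$, $\mathcal{W}\doteq\mathbf{C}([0,T],\R^{d_{1}})$, and $\|\phi\|_{t}\doteq\sup_{s\leq t}|\phi(s)|$. For a Polish metric space $\mathcal{S}$, we write $\cP(\mathcal{S})$ for the probability measures with the weak topology, and $\cP_{2}(\mathcal{S})$ for those with finite second moment, with the quadratic Wasserstein metric. On $\cP_{2}(\R^{d})$, this metric is denoted by $\dW$. It satisfies
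\begin{equation} \label{EqEmp}
\dW\Bigl(\frac1N\sum_{i=1}^{N}\delta_{x_{i}},\frac1N\sum_{i=1}^{N}\delta_{x'_{i}}\Bigr)^{2}\leq\frac1N\sum_{i=1}^{N}|x_{i}-x'_{i}|^{2}.
\end{equation}
Set $|\nu|\doteq\dW(\nu,\delta_{0})$. For flows $\mu,\mu'$ in $\mathcal{M}_{2}\doteq\mathbf{C}([0,T],\cP_{2}(\R^{d}))$, set $\|\mu\|_{t}\doteq\sup_{s\leq t}|\mu(s)|$ and $\DD_{t}(\mu,\mu')\doteq\sup_{s\leq t}\dW(\mu(s),\mu'(s))$. The subscript is omitted when $t=T$.

A \emph{relaxed control} is a measure $r$ on $\Gamma\times[0,T]$ whose second marginal is Lebesgue measure. Set $[r]_{q}\doteq\int|\gamma|^{q}\,r(d\gamma,dt)$. Let $\mathcal{R}_{2}$ be the Polish space of relaxed controls with $[r]_{2}<\infty$, where convergence means weak convergence together with convergence of $[r]_{2}$. A $\Gamma$-valued function $u$ is identified with $\delta_{u(t)}(d\gamma)dt$.

The canonical space is $\cZ\doteq\mathcal{X}\times\mathcal{R}_{2}\times\mathcal{W}$. Its metric is the sum of $\|\phi-\phi'\|$ and bounded complete metrics on the other two factors. The coordinates are $(\hat X,\hat\rho,\hat W)$, and $\cG_{t}$ is generated by their restrictions to the time interval $[0,t]$. For $\Theta\in\cP(\cZ)$, set $\fm_{\Theta}(t)\doteq\Theta\circ\hat X(t)^{-1}$. The map $\Theta\mapsto\fm_{\Theta}$ is $1$-Lipschitz from $\cP_{2}(\cZ)$ to $(\mathcal{M}_{2},\DD)$.

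The coefficients $b(t,x,\nu,\gamma)\in\R^{d}$, $\sigma(t,x,\nu)\in\R^{d\times d_{1}}$, $f(t,x,\nu,\gamma)\geq0$ and $F(x,\nu)\geq0$ are defined for $t\in[0,T]$, $x\in\R^{d}$, $\nu\in\cP_{2}(\R^{d})$, $\gamma\in\Gamma$. With positive constants $K$, $L$, $c_{0}$, we assume:
\begin{enumerate}[({A}1)]
\item $b$, $\sigma$, $f$ are continuous in $(t,\gamma)$.
\item Replacing $(x,\nu)$ by $(x',\nu')$ changes $b$ and $\sigma$ by at most $L\bigl(|x-x'|+\dW(\nu,\nu')\bigr)$.
\item $|b|\leq K(1+|x|+|\nu|+|\gamma|)$ and $|\sigma|\leq K(1+|x|+|\nu|)$.
\item Replacing $(x,\nu)$ by $(x',\nu')$ changes $f$ and $F$ by at most
\[
L\bigl(|x-x'|+\dW(\nu,\nu')\bigr)\bigl(1+|x|+|x'|+|\nu|+|\nu'|\bigr).
\]
\item $f\vee F\leq K(1+|x|^{2}+|\nu|^{2}+|\gamma|^{2})$.
\item $f\geq c_{0}|\gamma|^{2}$ for all $\gamma$ outside a compact set $\Gamma_{0}\subset\Gamma$.
\end{enumerate}
These conditions follow from those with the same labels in \citet{fischer17}, and they make all coefficients jointly continuous. The letter $C$ denotes constants that depend only on the data above and on the exponents involved. From Section~\ref{SectMFG} on, they may also depend on a fixed flow $\fm$, and in Section~\ref{SectConv} on the supremum in \eqref{CondT}.

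The cost of a path is
\[
\cost(\phi,r,\mu)\doteq\int_{\Gamma\times[0,T]}f\bigl(s,\phi(s),\mu(s),\gamma\bigr)\,r(d\gamma,ds)+F\bigl(\phi(T),\mu(T)\bigr).
\]
By (A4) and (A6), with $a\doteq\|\phi-\phi'\|+\DD(\mu,\mu')$,
\begin{align}
|\cost(\phi,r,\mu)-\cost(\phi',r,\mu')|&\leq Ca\,(1+\|\phi\|+\|\mu\|+a), \label{EqCostLip}\\
[r]_{2}&\leq C\bigl(1+\cost(\phi,r,\mu)\bigr). \label{EqCoercive}
\end{align}
For fixed $\mu$ and $t$, both $\cost(\phi,r,\mu)$ and $\int_{\Gamma\times[0,t]}b(s,\phi(s),\mu(s),\gamma)\,r(d\gamma,ds)$ are continuous on $\mathcal{X}\times\mathcal{R}_{2}$. Indeed, they are continuous in $\phi$ uniformly in $r$. For fixed $\phi$, the integrands are continuous and grow at most quadratically in $\gamma$, while $r(\Gamma\times\{t\})=0$.

A \emph{basis} is a probability space with a filtration $(\cF_{t})$ satisfying the usual hypotheses and a $d_{1}$-dimensional $(\cF_{t})$-Wiener process $W$. An \emph{input} is a triple $(\xi,\rho,\mu)$ of random elements of $\R^{d}$, $\mathcal{R}_{2}$, $\mathcal{M}_{2}$ such that $\xi$ is $\cF_{0}$-measurable, the restrictions of $\rho$ and $\mu$ to $[0,t]$ are $\cF_{t}$-measurable, and $\Mean[|\xi|^{2}+[\rho]_{2}+\|\mu\|^{2}]<\infty$. Consider
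\begin{equation} \label{EqState}
\begin{split}
X(t)=\xi&+\int_{\Gamma\times[0,t]}b\bigl(s,X(s),\mu(s),\gamma\bigr)\,\rho(d\gamma,ds)\\
&+\int_{0}^{t}\sigma\bigl(s,X(s),\mu(s)\bigr)\,dW(s).
\end{split}
\end{equation}

\begin{lemma} \label{LemmaSDE}
For every input, Eq.~\eqref{EqState} has a unique continuous adapted solution $X$, called its \emph{state}. Set $J(\xi,\rho,\mu)\doteq\Mean[\cost(X,\rho,\mu)]$. Let $(\xi',\rho',\mu')$ be another input on the same basis, with state $X'$, and set
\[
\Delta\doteq\sup_{t\leq T}\Bigl|\int_{\Gamma\times[0,t]}b\bigl(s,X(s),\mu(s),\gamma\bigr)\,(\rho'-\rho)(d\gamma,ds)\Bigr|.
\]
Then, for $t\in[0,T]$ and $q\geq2$:
\begin{enumerate}[(i)]
\item $\Mean\|X\|_{t}^{q}\leq C\Mean\bigl[1+|\xi|^{q}+[\rho]_{q}+\int_{0}^{t}\|\mu\|_{s}^{q}\,ds\bigr]$.
\item $\Mean\|X-X'\|_{t}^{2}\leq C\Mean\bigl[|\xi-\xi'|^{2}+\Delta^{2}+\int_{0}^{t}\DD_{s}(\mu,\mu')^{2}\,ds\bigr]$.
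\item $\bigl|J(\xi',\rho',\mu')-\Mean[\cost(X,\rho',\mu)]\bigr|\leq C\alpha(A+\alpha)$, where
\[
\alpha^{2}\doteq\Mean\bigl[|\xi-\xi'|^{2}+\Delta^{2}+\DD(\mu,\mu')^{2}\bigr],\quad A^{2}\doteq\Mean\bigl[1+|\xi|^{2}+[\rho]_{2}+\|\mu\|^{2}\bigr].
\]
\item For a given deterministic $\mu$, the law of $(\xi,\rho,W)$ determines that of $(X,\rho,W)$, and hence $J(\xi,\rho,\mu)$, whatever the basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $SY$ be the right-hand side of \eqref{EqState} with a continuous adapted process $Y$ in place of $X$. By (A2) and the inequalities of H{\"o}lder and Burkholder--Davis--Gundy,
\[
\Mean\|SY-SY'\|_{t}^{q}\leq C\int_{0}^{t}\Mean\|Y-Y'\|_{s}^{q}\,ds.
\]
Uniqueness follows by stopping and Gronwall's lemma. Moreover,
\[
\Mean\|S^{l+1}Y-S^{l}Y\|_{t}^{q}\leq\frac{(Ct)^{l}}{l!}\Mean\|SY-Y\|_{t}^{q}.
\]
Thus, if $\Mean\|Y\|^{2}<\infty$, the iterates $S^{l}Y$ converge to a solution $X$, and
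\begin{equation} \label{EqResidual}
\Mean\|X-Y\|_{t}^{q}\leq C\Mean\|SY-Y\|_{t}^{q}.
\end{equation}
Taking $Y=0$ and using (A3) gives (i). For (ii), apply \eqref{EqResidual} to the map $S'$ of the second input with $Y=X=SX$, and bound $S'X-SX$ by changing first $\xi$, then $\rho$, then $\mu$. Part (iii) follows from \eqref{EqCostLip}, (i), (ii) and the Cauchy--Schwarz inequality. Finally, the stochastic integral in $SY$ is a limit in probability of Riemann sums. By induction on $l$, the law of $(\xi,\rho,W)$ therefore determines that of $(S^{l}0,\xi,\rho,W)$. This gives (iv).
\end{proof}

\section{$N$-player games} \label{SectGames}

For each $N$, we are given a probability space with a filtration $(\cF^{N}_{t})$ satisfying the usual hypotheses. We suppress the index $N$ where possible. The space carries independent $(\cF^{N}_{t})$-Wiener processes $W_{1},\ldots,W_{N}$; by L{\'e}vy's theorem, they form one $(\cF^{N}_{t})$-Wiener process of dimension $Nd_{1}$. It also carries $\cF^{N}_{0}$-measurable initial states $\xi_{1},\ldots,\xi_{N}\in L^{2}$. As in \citet{fischer17}, there are independent $\cF^{N}_{0}$-measurable variables $\vartheta_{1},\ldots,\vartheta_{N}$, uniform on $[0,1]$ and independent of the initial states and Wiener processes.

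A \emph{strategy} is a $\Gamma$-valued progressively measurable process $u$ such that $\Mean[u]_{2}<\infty$. It is \emph{narrow} for player $i$ if it is progressively measurable for the filtration generated by $\xi_{i}$, $\vartheta_{i}$ and $W_{i}$. Under a strategy vector $\bu=(u_{1},\ldots,u_{N})$, the states solve
\begin{gather*}
dX_{i}(t)=b\bigl(t,X_{i}(t),\mu^{N}(t),u_{i}(t)\bigr)dt+\sigma\bigl(t,X_{i}(t),\mu^{N}(t)\bigr)dW_{i}(t),\\
X_{i}(0)=\xi_{i},\qquad\mu^{N}(t)\doteq\frac1N\sum_{j=1}^{N}\delta_{X_{j}(t)}.
\end{gather*}
By \eqref{EqEmp}, this is an equation in $\R^{Nd}$ with Lipschitz coefficients. Picard iteration gives a unique solution, and $\Mean\|X_{i}\|^{q}<\infty$ for every $q\geq2$ such that all $|\xi_{j}|^{q}$ and $[u_{j}]_{q}$ are integrable. Thus $X_{i}$ is the state of the input $(\xi_{i},u_{i},\mu^{N})$ for the noise $W_{i}$. The cost of player $i$ is $J^{N}_{i}(\bu)\doteq\Mean[\cost(X_{i},u_{i},\mu^{N})]$. We write $[\bu^{-i},v]$ for $\bu$ with $u_{i}$ replaced by $v$.

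\begin{defn}
The vector $\bu$ is a \emph{local $\epsilon$-Nash equilibrium} if $J^{N}_{i}(\bu)\leq J^{N}_{i}([\bu^{-i},v])+\epsilon$ for every $i$ and every strategy $v$ that is narrow for player $i$.
\end{defn}

To handle averages over players, take the product of the probability space with $\{1,\ldots,N\}$ under the uniform distribution, and include the new coordinate $I$ in the initial $\sigma$-algebra. Conditioning on $I$ shows that $W_{I}$ is a Wiener process, that $\vartheta_{I}$ is uniform and independent of $\xi_{I}$, and that $X_{I}$ is the state of $(\xi_{I},u_{I},\mu^{N})$ for the noise $W_{I}$. We call this the \emph{basis of the tagged player}. On it,
\[
\frac1N\sum_{i=1}^{N}J^{N}_{i}(\bu)=J(\xi_{I},u_{I},\mu^{N}).
\]

\begin{lemma} \label{LemmaGame}
Let $\bu$ and $(v_{1},\ldots,v_{N})$ be strategy vectors. Let $\mu^{N}$ be the empirical flow under $\bu$, and $\mu^{N,i}$ that under $[\bu^{-i},v_{i}]$. Then, for $q\geq2$,
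\begin{gather}
\Mean\|\mu^{N}\|^{q}\leq\Mean\|X_{I}\|^{q}\leq C\Mean\bigl[1+|\xi_{I}|^{q}+[u_{I}]_{q}\bigr], \label{EqMoments}\\
\Mean\DD(\mu^{N},\mu^{N,I})^{2}\leq\frac{C}{N}\Mean\bigl[1+|\xi_{I}|^{2}+[u_{I}]_{2}+[v_{I}]_{2}\bigr]. \label{EqInfluence}
\end{gather}
\end{lemma}

\begin{proof}
Jensen's inequality gives $\Mean\|\mu^{N}\|_{t}^{q}\leq\Mean\|X_{I}\|_{t}^{q}$. Insert this into Lemma~\ref{LemmaSDE}(i) and apply Gronwall's lemma to obtain \eqref{EqMoments}.

Fix $i$, and compare the states of player $j$ under $\bu$ and $[\bu^{-i},v_{i}]$ by Lemma~\ref{LemmaSDE}(ii). For $j\neq i$, we have $\Delta=0$. For $j=i$, (A3) gives $\Delta^{2}\leq CB_{i}$, where $B_{i}\doteq1+\|X_{i}\|^{2}+\|\mu^{N}\|^{2}+[u_{i}]_{2}+[v_{i}]_{2}$. Averaging over $j$ and using \eqref{EqEmp},
\[
\Mean\DD_{t}(\mu^{N},\mu^{N,i})^{2}\leq\frac{C}{N}\Mean B_{i}+C\int_{0}^{t}\Mean\DD_{s}(\mu^{N},\mu^{N,i})^{2}\,ds.
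\]
Apply Gronwall's lemma, average over $i$, and use \eqref{EqMoments} with $q=2$.
\end{proof}

\section{Mean field games} \label{SectMFG}

Fix $\fm\in\mathcal{M}_{2}$.

\begin{defn} \label{DefSolution}
A measure $\Theta\in\cP(\cZ)$ is a \emph{solution with flow $\fm$} if, under $\Theta$ and for the usual augmentation of $(\cG_{t})$, the process $\hat W$ is a Wiener process and $(X,\rho,W)=(\hat X,\hat\rho,\hat W)$ satisfies Eq.~\eqref{EqState} with $\xi=\hat X(0)$ and $\mu=\fm$.
\end{defn}

Let $\mathcal{A}(\fm)$ be the set of such solutions with $\fm_{\Theta}(0)=\fm(0)$. Set
\[
\hat J(\Theta)\doteq\int_{\cZ}\cost(\hat X,\hat\rho,\fm)\,d\Theta,\qquad V(\fm)\doteq\inf_{\Theta\in\mathcal{A}(\fm)}\hat J(\Theta).
\]
The constant control $\gamma_{0}$ shows that $V(\fm)<\infty$.

\begin{defn}
The pair $(\Theta,\fm)$ is a \emph{solution of the mean field game} if $\Theta\in\mathcal{A}(\fm)$, $\fm_{\Theta}=\fm$, and $\hat J(\Theta)=V(\fm)$.
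\end{defn}

We will use the following fact about randomization \citep[Lemma~3.22]{kallenberg02}. For every Polish space $\mathcal{S}$, there is a Borel map $\kappa\colon\cP(\mathcal{S})\times[0,1]\to\mathcal{S}$ such that $\kappa(\lambda,\cdot)$ sends Lebesgue measure to $\lambda$, for every $\lambda$. Composing $\kappa$ with a regular conditional distribution gives:
\begin{itemize}
\item[(R)] For random elements $\hat H$, $\hat Y$ of Polish spaces, there is a Borel map $g$ such that $(H,g(H,U))$ has the law of $(\hat H,\hat Y)$ whenever $H$ has the law of $\hat H$ and $U$ is uniform on $[0,1]$ and independent of $H$.
\end{itemize}

For $k\in\mathbb{N}$, set $h\doteq T/k$ and $t_{j}\doteq jh$. Given $r\in\mathcal{R}_{2}$, define measures in $\cP(\Gamma)$ by
\begin{equation} \label{EqBlocks}
\lambda_{0}\doteq\delta_{\gamma_{0}},\qquad\lambda_{j}\doteq h^{-1}\,r\bigl(\cdot\times[t_{j-1},t_{j})\bigr),\quad1\leq j<k.
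\end{equation}
With the map $\kappa$ for $\mathcal{S}=\Gamma$, define an ordinary control by $u^{k}(T)\doteq\gamma_{0}$ and
\begin{equation} \label{EqReplay}
u^{k}(t)\doteq\kappa\bigl(\lambda_{j},(t-t_{j})/h\bigr),\quad t\in[t_{j},t_{j+1}),\quad0\leq j<k.
\end{equation}
For $j\geq1$, the time that $u^{k}$ spends in a set of actions during $[t_{j},t_{j+1})$ is exactly the time that $r$ spends there during $[t_{j-1},t_{j})$. In particular,
\begin{equation} \label{EqEnergy}
[u^{k}]_{2}\leq T|\gamma_{0}|^{2}+[r]_{2}.
\end{equation}

\begin{lemma} \label{LemmaReplay}
Let $g$ be a continuous scalar or vector function on $[0,T]\times\Gamma$ with $|g(s,\gamma)|\leq G(\gamma)\doteq M(1+|\gamma|^{2})$ for some $M<\infty$. Then
\[
\sup_{t\leq T}\Bigl|\int_{0}^{t}g\bigl(s,u^{k}(s)\bigr)\,ds-\int_{\Gamma\times[0,t]}g(s,\gamma)\,r(d\gamma,ds)\Bigr|\stackrel{k\to\infty}{\longrightarrow}0.
\]
\end{lemma}

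\begin{proof}
Set $o_{h}(\gamma)\doteq\max_{|s-s'|\leq h}|g(s,\gamma)-g(s',\gamma)|$. For $1\leq j<k$, the integral of $g$ along $u^{k}$ over $[t_{j},t_{j+1})$ and its integral against $r$ over $[t_{j-1},t_{j})$ both lie within $h\int o_{h}\,d\lambda_{j}$ of $h\int g(t_{j},\cdot)\,d\lambda_{j}$. Pair the complete intervals in $[0,t]$ in this way. What remains is the first interval and an incomplete last interval for $u^{k}$, and at most two intervals for $r$. Hence the supremum is at most
\[
2\int o_{h}\,dr+hG(\gamma_{0})+3\max_{0\leq j<k}\int_{\Gamma\times[t_{j},t_{j+1})}G\,dr.
\]
The first term tends to zero by dominated convergence, as $o_{h}\leq2G$. The last one does so because $t\mapsto\int_{\Gamma\times[0,t]}G\,dr$ is uniformly continuous.
\end{proof}

The next lemma provides the deviations.

\begin{lemma} \label{LemmaNarrow}
Let $\epsilon>0$. Consider a basis carrying independent $\cF_{0}$-measurable variables $\xi\in L^{2}$ and $\vartheta$, with $\vartheta$ uniform on $[0,1]$. Then there is an input $(\eta,v,\fm)$ such that
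\[
\Law(\eta)=\fm(0),\quad\Mean|\xi-\eta|^{2}=\dW\bigl(\Law(\xi),\fm(0)\bigr)^{2},\quad J(\eta,v,\fm)\leq V(\fm)+\epsilon,
\]
and $v(t)=\psi\bigl(t,\xi,\vartheta,W(\cdot\wedge t)\bigr)$ for some $\Gamma$-valued Borel function $\psi$.
\end{lemma}

\begin{proof}
\textbf{First step}. Choose $\Theta\in\mathcal{A}(\fm)$ with $\hat J(\Theta)<V(\fm)+\epsilon$, and work under $\Theta$. By \eqref{EqCoercive}, $(\hat X(0),\hat\rho,\fm)$ is an input. Its state is $\hat X$. Define $\hat\lambda_{j}$ and $\hat u^{k}$ from $\hat\rho$ by \eqref{EqBlocks} and \eqref{EqReplay}. Since $\hat\lambda_{j}$ is $\cG_{t_{j}}$-measurable, $(\hat X(0),\hat u^{k},\fm)$ is an input as well. Let $\Delta_{k}$ be the quantity $\Delta$ of Lemma~\ref{LemmaSDE} for these two inputs.

Apply Lemma~\ref{LemmaReplay} path by path to $b(s,\hat X(s),\fm(s),\gamma)$ and to $f(s,\hat X(s),\fm(s),\gamma)$. This gives
\[
\Delta_{k}\to0,\qquad\cost(\hat X,\hat u^{k},\fm)\to\cost(\hat X,\hat\rho,\fm).
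\]
By (A3), (A5) and \eqref{EqEnergy}, both $\Delta_{k}^{2}$ and $\cost(\hat X,\hat u^{k},\fm)$ are bounded by the integrable variable $C(1+\|\hat X\|^{2}+[\hat\rho]_{2})$. Dominated convergence and Lemma~\ref{LemmaSDE}(iii) yield $J(\hat X(0),\hat u^{k},\fm)\to\hat J(\Theta)$. Fix $k$ with $J(\hat X(0),\hat u^{k},\fm)\leq V(\fm)+\epsilon$.

\textbf{Second step}. We reproduce this control on the given basis. Split the binary digits of $\vartheta$ to obtain independent uniform variables $U_{0},\ldots,U_{k-1}$. Applying (R) to an optimal coupling of $\Law(\xi)$ and $\fm(0)$ gives $\eta\doteq g_{0}(\xi,U_{0})$ with the first two properties. For $1\leq j\leq k$, set
\[
\hat H_{j}\doteq\bigl(\hat X(0),\hat W(\cdot\wedge t_{j}),\hat\lambda_{0},\ldots,\hat\lambda_{j-1}\bigr).
\]
For $1\leq j<k$, let $g_{j}$ be the map that (R) provides for $(\hat H_{j},\hat\lambda_{j})$. Starting from $\lambda_{0}\doteq\delta_{\gamma_{0}}$, define recursively
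\[
H_{j}\doteq\bigl(\eta,W(\cdot\wedge t_{j}),\lambda_{0},\ldots,\lambda_{j-1}\bigr),\qquad\lambda_{j}\doteq g_{j}(H_{j},U_{j}).
\]

We claim that $H_{j}$ has the law of $\hat H_{j}$ for all $j\leq k$. This holds for $j=1$, because on both spaces the initial value has law $\fm(0)$ and is independent of the Wiener process. Suppose it holds for some $j<k$. Since $H_{j}$ is a function of $(\xi,W,U_{0},\ldots,U_{j-1})$, it is independent of $U_{j}$. Thus $(H_{j},\lambda_{j})$ has the law of $(\hat H_{j},\hat\lambda_{j})$. On both spaces, this pair is measurable at time $t_{j}$, hence independent of the Wiener increments over $[t_{j},t_{j+1}]$. Appending those increments proves the claim for $j+1$.

Define $v$ from $\lambda_{0},\ldots,\lambda_{k-1}$ by \eqref{EqReplay}. It has the required form, as $\lambda_{j}$ is a Borel function of $(\xi,\vartheta,W(\cdot\wedge t_{j}))$. By the claim for $j=k$, $(\eta,v,W)$ has the law of $(\hat X(0),\hat u^{k},\hat W)$. Lemma~\ref{LemmaSDE}(iv) completes the proof.
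\end{proof}

\section{Convergence of Nash equilibria} \label{SectConv}

For each $N$, let $\bu^{N}$ be a strategy vector. Set $Z^{N}_{i}\doteq(X^{N}_{i},u^{N}_{i},W^{N}_{i})$. The normalized occupation measure is the $\cP_{2}(\cZ)$-valued random variable
\[
Q^{N}\doteq\frac1N\sum_{i=1}^{N}\delta_{Z^{N}_{i}}.
\]
We work under two hypotheses. The first is that, for some $p>2$,
\begin{equation} \label{CondT} \tag{T}
\sup_{N}\frac1N\sum_{i=1}^{N}\Mean\Bigl[|\xi^{N}_{i}|^{p}+\int_{0}^{T}|u^{N}_{i}(t)|^{p}\,dt\Bigr]<\infty.
\end{equation}
The second is:
\begin{itemize}
\item[(L)] A subsequence $(Q^{n})$ converges in distribution to a $\cP_{2}(\cZ)$-valued random variable $Q$ on some $(\Omega,\cF,\Prb)$, and there is $\fm\in\mathcal{M}_{2}$ such that $\fm_{Q_{\omega}}=\fm$ for $\Prb$-almost every $\omega$.
\end{itemize}
Limits in $n$ are taken along this subsequence.

Let $\bar Q\doteq\int Q_{\omega}\Prb(d\omega)$. The law of the tagged player's triple $Z^{n}_{I}$ is the mean of $Q^{n}$. Hence, by (L), \eqref{CondT} and \eqref{EqMoments},
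\begin{equation} \label{EqTagged}
\Law(Z^{n}_{I})\to\bar Q\text{ weakly},\qquad\sup_{n}\Mean\bigl[\|X^{n}_{I}\|^{p}+\|\mu^{n}\|^{p}\bigr]<\infty.
\end{equation}
In particular, $\int\|\hat X\|^{p}\,d\bar Q<\infty$, and $\Law(\xi^{n}_{I})\to\fm(0)$ weakly. By the continuous mapping theorem, $\mu^{n}=\fm_{Q^{n}}$ converges to the constant $\fm$ in distribution, hence in probability. Since $p>2$, uniform integrability now gives
\begin{equation} \label{EqAlpha}
\alpha_{n}^{2}\doteq\frac1n+\Mean\DD(\mu^{n},\fm)^{2}+\dW\bigl(\Law(\xi^{n}_{I}),\fm(0)\bigr)^{2}\longrightarrow0.
\end{equation}

\begin{lemma} \label{LemmaLimit}
Under \eqref{CondT} and \textup{(L)}, $Q_{\omega}\in\mathcal{A}(\fm)$ for $\Prb$-almost every $\omega$.
\end{lemma}

\begin{proof}
The initial law is $\fm(0)$ by (L). We check the Wiener property, then the equation.

\textbf{First step}. The closed set $\{\hat W(0)=0\}$ has full measure under $\bar Q$, hence under almost every $Q_{\omega}$. Fix rational times $s<t$ and $a\in\mathbb{Q}^{d_{1}}$. The $\sigma$-algebra $\cG_{s}$ is generated by countably many continuous functions: the coordinates of $\hat X$ and $\hat W$ at rational times up to $s$, and the integrals $\int_{\Gamma\times[0,s]}g\,d\hat\rho$ for $g$ in a countable measure determining class of bounded continuous functions. Let $\Psi$ be a finite, possibly empty, product of arctangents of these functions. Set
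\[
\Phi\doteq\Psi\cdot\Bigl(e^{\mathrm{i}a\cdot(\hat W(t)-\hat W(s))}-e^{-|a|^{2}(t-s)/2}\Bigr).
\]
This function is bounded and continuous on $\cZ$. The variables $\Psi(Z^{n}_{i})$ are $\cF^{n}_{s}$-measurable, while the increments $W^{n}_{i}(t)-W^{n}_{i}(s)$ are independent of each other and of $\cF^{n}_{s}$. Therefore $\Phi(Z^{n}_{1}),\ldots,\Phi(Z^{n}_{n})$ are orthogonal in $L^{2}$, and
\[
\Mean\Bigl|\int\Phi\,dQ\Bigr|^{2}=\lim_{n}\Mean\Bigl|\frac1n\sum_{i=1}^{n}\Phi(Z^{n}_{i})\Bigr|^{2}\leq\lim_{n}\frac{\sup|\Phi|^{2}}{n}=0.
\]
Outside one null set of $\omega$, we thus have $\int\Phi\,dQ_{\omega}=0$ for all the countably many choices of $(s,t,a,\Psi)$. For such $\omega$, the monotone class theorem gives
\[
\Mean_{Q_{\omega}}\bigl[e^{\mathrm{i}a\cdot(\hat W(t)-\hat W(s))}\bigm|\cG_{s}\bigr]=e^{-|a|^{2}(t-s)/2}.
\]
Approximating $s$ from above and using continuity of paths, we extend this identity to all $s<t$ and all $a$, with $\cG_{s+}$ in place of $\cG_{s}$. Hence $\hat W$ is a Wiener process under $Q_{\omega}$ for the usual augmentation of $(\cG_{t})$.

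\textbf{Second step}. Fix $t\in[0,T]$, and write $\sigma_{\phi}(s)\doteq\sigma(s,\phi(s),\fm(s))$. On the grid $t_{j}=jT/k$, define
\begin{align*}
R_{k}(\phi,r,w)&\doteq\phi(t)-\phi(0)-\int_{\Gamma\times[0,t]}b\bigl(s,\phi(s),\fm(s),\gamma\bigr)\,r(d\gamma,ds)\\
&\qquad-\sum_{j=0}^{k-1}\sigma_{\phi}(t_{j})\bigl(w(t_{j+1}\wedge t)-w(t_{j}\wedge t)\bigr),\\
e_{k}(\phi)&\doteq\sum_{j=0}^{k-1}\int_{t_{j}}^{t_{j+1}}|\sigma_{\phi}(s)-\sigma_{\phi}(t_{j})|^{2}\,ds.
\end{align*}
Both functions are continuous, $e_{k}(\phi)\leq C(1+\|\phi\|^{2})$, and $e_{k}\to0$ pointwise. Insert the equation of $X^{n}_{I}$ into $R_{k}(Z^{n}_{I})$. What remains are the errors from replacing $\mu^{n}$ by $\fm$ in $b$ and $\sigma$, and the error of the Riemann sum. By (A2) and It{\^o}'s isometry,
\[
\Mean|R_{k}(Z^{n}_{I})|^{2}\leq C\alpha_{n}^{2}+C\Mean e_{k}(X^{n}_{I}).
\]
Let $n\to\infty$, using \eqref{EqTagged} and \eqref{EqAlpha}. The portmanteau theorem on the left and uniform integrability on the right give
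\begin{equation} \label{EqDefect}
\int|R_{k}|^{2}\,d\bar Q\leq C\int e_{k}\,d\bar Q.
\end{equation}
The right-hand side tends to zero as $k\to\infty$, by dominated convergence.

For $\omega$ as in the first step, let $R^{\omega}$ be the difference between the two sides of the equation in Definition~\ref{DefSolution} at time $t$, under $Q_{\omega}$. Since $Q_{\omega}\in\cP_{2}(\cZ)$, It{\^o}'s isometry and dominated convergence give
\[
\int|R_{k}-R^{\omega}|^{2}\,dQ_{\omega}\leq\int e_{k}\,dQ_{\omega}\longrightarrow0.
\]
Thus $\int|R^{\omega}|^{2}\,dQ_{\omega}=\lim_{k}\int|R_{k}|^{2}\,dQ_{\omega}$. By Fatou's lemma and \eqref{EqDefect}, this limit has expectation zero under $\Prb$. So, for almost every $\omega$, the equation holds $Q_{\omega}$-almost surely at all rational times, and by continuity at all times.
\end{proof}

\begin{thrm} \label{ThMain}
Assume \textup{(A1)--(A6)}, \eqref{CondT} and \textup{(L)}. Suppose that each $\bu^{N}$ is a local $\epsilon_{N}$-Nash equilibrium, where $\epsilon_{N}\to0$. Then $(Q_{\omega},\fm)$ is a solution of the mean field game for $\Prb$-almost every $\omega$.
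\end{thrm}

Theorem~5.1 of \citet{fischer17} is this statement with two further hypotheses: exchangeability of the initial states, and the condition on the costs called (S) there.

\begin{proof}
By (L) and Lemma~\ref{LemmaLimit}, only optimality remains to be shown, and we know that $\hat J(Q)\geq V(\fm)$ almost surely. It is therefore enough to prove that $\Mean\hat J(Q)\leq V(\fm)$. We compare both sides with the average cost
\[
\bar J_{n}\doteq\frac1n\sum_{i=1}^{n}J^{n}_{i}(\bu^{n})=\Mean\bigl[\cost(X^{n}_{I},u^{n}_{I},\mu^{n})\bigr].
\]

\textbf{First step}. By \eqref{EqCostLip}, \eqref{EqTagged} and \eqref{EqAlpha}, replacing $\mu^{n}$ by $\fm$ in the last expectation changes it by an amount that tends to zero. Since $\cost(\cdot,\cdot,\fm)$ is continuous and non-negative, the portmanteau theorem gives
\[
\Mean\hat J(Q)=\int\cost(\hat X,\hat\rho,\fm)\,d\bar Q\leq\liminf_{n}\bar J_{n}.
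\]

\textbf{Second step}. Fix $n$. Apply Lemma~\ref{LemmaNarrow} on the basis of the tagged player, with $\xi=\xi^{n}_{I}$, $\vartheta=\vartheta^{n}_{I}$ and $\epsilon=1/n$. With the resulting $\eta$, $v$ and $\psi$, set
\[
v_{i}(t)\doteq\psi\bigl(t,\xi^{n}_{i},\vartheta^{n}_{i},W^{n}_{i}(\cdot\wedge t)\bigr),\quad i=1,\ldots,n.
\]
Then $v_{I}=v$, and \eqref{EqCoercive} gives $\Mean[v_{I}]_{2}\leq C(2+V(\fm))$. In particular, each $v_{i}$ is a narrow strategy for player $i$. Let $\mu^{n,i}$ be the empirical flow under $[\bu^{n,-i},v_{i}]$. Averaging the equilibrium inequalities, we get
\[
\bar J_{n}-\epsilon_{n}\leq\frac1n\sum_{i=1}^{n}J^{n}_{i}\bigl([\bu^{n,-i},v_{i}]\bigr)=J(\xi^{n}_{I},v,\mu^{n,I}).
\]
By Lemma~\ref{LemmaNarrow}, \eqref{EqInfluence} and the definition of $\alpha_{n}$,
\[
\Mean\bigl[|\xi^{n}_{I}-\eta|^{2}+\DD(\mu^{n,I},\fm)^{2}\bigr]\leq C\alpha_{n}^{2}.
\]
Now apply Lemma~\ref{LemmaSDE}(iii) to the inputs $(\eta,v,\fm)$ and $(\xi^{n}_{I},v,\mu^{n,I})$. Here $\Delta=0$, and $A$ is bounded uniformly in $n$. It follows that
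\[
\bar J_{n}\leq\epsilon_{n}+J(\eta,v,\fm)+C\alpha_{n}(1+\alpha_{n})\leq V(\fm)+\epsilon_{n}+\frac1n+C\alpha_{n}(1+\alpha_{n}).
\]
Hence $\limsup_{n}\bar J_{n}\leq V(\fm)$. With the first step, this proves the theorem.
\end{proof}

\begin{rem}
The equilibrium inequalities are used only through their average. Each player may therefore have a different error, provided the mean error tends to zero.
\end{rem}

\begin{rem}
Theorem~\ref{ThMain}, like the original, takes the convergent subsequence and its deterministic flow as given. Sufficient conditions for these hypotheses are separate results of \citet{fischer17}; see Lemma~5.1 and the proof of Corollary~5.2 there. We neither use nor reprove them.
\end{rem}

\appendix
\section*{Appendix}

\section{The martingale problem formulation}

\citet[Definition~4.1]{fischer17} defines solutions with flow $\fm$ as follows. Let $\mathcal{L}_{\gamma,s}$ be the diffusion operator on $\R^{d}\times\R^{d_{1}}$ with drift $(b,0)$ and diffusion matrix $\Sigma\Sigma^{\mathsf{T}}$. Here $\Sigma$ is $\sigma$ stacked on top of the $d_{1}\times d_{1}$ identity matrix, and the coefficients are evaluated at $(s,x,\fm(s),\gamma)$. It is required that, under $\Theta$, $\hat W(0)=0$ and
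\[
M_{g}(t)\doteq g\bigl(\hat X(t),\hat W(t)\bigr)-g\bigl(\hat X(0),0\bigr)-\int_{\Gamma\times[0,t]}\mathcal{L}_{\gamma,s}g\bigl(\hat X(s),\hat W(s)\bigr)\,\hat\rho(d\gamma,ds)
\]
is a $(\cG_{t})$-local martingale for every monomial $g$ of degree one or two. We recall the standard argument showing that this is equivalent to Definition~\ref{DefSolution}.

Each $M_{g}$ is continuous, adapted and zero at time zero, so it can be localized by the times at which $|M_{g}|$ first reaches a given level. Hence it does not matter whether $(\cG_{t})$ or its usual augmentation is used. A solution in the sense of Definition~\ref{DefSolution} solves the martingale problem, by It{\^o}'s formula.

Conversely, the monomials of degree one show that $\hat W$ and $M\doteq\hat X-\hat X(0)-\int b\,d\hat\rho$ are continuous local martingales. Comparing the monomials of degree two with the integration by parts formula shows that $(M,\hat W)$ has covariation matrix $\int\Sigma\Sigma^{\mathsf{T}}ds$. By L{\'e}vy's theorem, $\hat W$ is a Wiener process. Since $(\mathrm{Id},-\sigma)\Sigma=0$, the local martingale $M-\int\sigma\,d\hat W$ has zero quadratic variation. It therefore vanishes, which is the equation in Definition~\ref{DefSolution}.

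\begin{thebibliography}{99}

\bibitem[arXiv:2612.43373(2026)]{relaxedsmp}
The relaxed stochastic maximum principle for partially observed mean-field systems with regime switching. Preprint, arXiv:2612.43373.

\bibitem[Carmona and Delarue(2013)]{carmonadelarue13}
R.~Carmona and F.~Delarue. Probabilistic analysis of mean-field games. \emph{SIAM J. Control Optim.}, 51(4):2705--2734, 2013.

\bibitem[Carmona et~al.(2016)]{carmonaetal16}
R.~Carmona, F.~Delarue, and D.~Lacker. Mean field games with common noise. \emph{Ann. Probab.}, 44(6):3740--3803, 2016.

\bibitem[Djete(2020)]{djete20}
M.~F. Djete. Mean field games of controls: on the convergence of Nash equilibria. arXiv:2006.12993, 2020.

\bibitem[El~Karoui et~al.(1987)]{elkarouietal87}
N.~El~Karoui, D.~Huu Nguyen, and M.~Jeanblanc-Picqu{\'e}. Compactification methods in the control of degenerate diffusions: existence of an optimal control. \emph{Stochastics}, 20(3):169--219, 1987.

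\bibitem[El~Karoui and Tan(2013)]{elkarouitan13}
N.~El~Karoui and X.~Tan. Capacities, measurable selection and dynamic programming. Part II: Application in stochastic control problems. arXiv:1310.3364, 2013.

\bibitem[Fischer(2017)]{fischer17}
M.~Fischer. On the connection between symmetric $N$-player games and mean field games. \emph{Ann. Appl. Probab.}, 27(2):757--810, 2017. arXiv:1405.1345.

\bibitem[Fischer and Silva(2019)]{fischersilva19}
M.~Fischer and F.~J. Silva. On the asymptotic nature of first order mean field games. arXiv:1903.03602, 2019.

\bibitem[Huang et~al.(2006)]{huangetal06}
M.~Huang, R.~P. Malham{\'e}, and P.~E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.}, 6(3):221--252, 2006.

\bibitem[Kallenberg(2002)]{kallenberg02}
O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, New York, 2nd edition, 2002.

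\bibitem[Kushner and Dupuis(2001)]{kushnerdupuis01}
H.~J. Kushner and P.~Dupuis. \emph{Numerical Methods for Stochastic Control Problems in Continuous Time}. Springer, New York, 2nd edition, 2001.

\bibitem[Lacker(2016)]{lacker16}
D.~Lacker. A general characterization of the mean field limit for stochastic differential games. \emph{Probab. Theory Related Fields}, 165:581--648, 2016. arXiv:1408.2708.

\bibitem[Lacker(2020)]{lacker20}
D.~Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. \emph{Ann. Appl. Probab.}, 30(4):1693--1761, 2020.

\bibitem[Lasry and Lions(2007)]{lasrylions07}
J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}, 2(1):229--260, 2007.

\bibitem[Li et~al.(2023)]{litantang23}
Y.~Li, X.~Tan, and S.~Tang. Discrete-time approximation of stochastic optimal control with partial observation. arXiv:2302.03329, 2023.

\bibitem[Oelschl{\"a}ger(1984)]{oelschlaeger84}
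K.~Oelschl{\"a}ger. A martingale approach to the law of large numbers for weakly interacting stochastic processes. \emph{Ann. Probab.}, 12(2):458--479, 1984.

\end{thebibliography}

\end{document}
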